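\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}
\newtheorem{theorem}{Theorem}[subsection]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\C}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\BB}{\mathcal{B}}
\newcommand{\HH}{\mathrm{H}}
\newcommand{\End}{\mathcal{E}\mathit{nd}\,}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\rk}{rk}

\begin{document}
\title{\bf On the moduli space of 5-instanton bundles}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof that the moduli space of 5-instantons on $\PP_3$ is
smooth and irreducible of dimension 37. It uses the monad description, the
classical restriction theorems and linear algebra.
\end{abstract}
\tableofcontents

\section*{Introduction}

Let $I_n$ be the moduli space of $n$-instantons, that is, of rank 2 vector
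bundles $E$ on $\PP_3(\C)$ with $c_1=0$, $c_2=n$ and $h^0E=h^1E(-2)=0$. It is
an open subscheme of the moduli scheme of stable sheaves, and its expected
dimension is $8n-3$. For $n\le 4$ it is smooth and irreducible by
\cite{Ba1}, \cite{H}, \cite{ES}, \cite{Ba2} and \cite{LeP}. Our aim is a
simple proof of the next case, which is the main theorem of Han \cite{Ha}.

\begin{description}
\item[Theorems \ref{irred} and \ref{smooth}] {\it The scheme $I_5$ is
irreducible. Every $5$-instanton satisfies $h^2(\End E)=0$, so $I_5$ is smooth
of dimension $37$.}
\end{description}

Han first shows that the multi-jumping lines of a 5-instanton form a curve,
and then fibers open subsets of $I_5$ over a moduli space of
$\theta$-characteristics. We neither use nor reprove his result on
multi-jumping lines. Katsylo and Ottaviani \cite{KO} obtain smoothness from a
case analysis of obstruction tensors. Both papers rely on Coand\u a's
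classification \cite{Co} of the bundles with a 2-dimensional family of jumping
planes, and on the smoothness of $I_n$ along special families. Coand\u a,
Tikhomirov and Trautmann \cite{CTT} prove the whole theorem by an induction
through instantons of higher rank. For arbitrary $n$, irreducibility is treated
by Tikhomirov \cite{Ti1}, \cite{Ti2}, and smoothness by Jardim and Verbitsky
\cite{JV} through trihyperk\"ahler reduction. The preprint \cite{HT} studies
the open subset where $h^1(\End E(-2))=0$. Our proof depends on none of these
theorems.

It does borrow several ideas.
\begin{itemize}
\item[-] Solving the monad equations as a linear system with parameters goes
back to Barth \cite{Ba2}. Restricting the monad to a subspace, and extending it
one vector at a time, is the method of \cite{CTT}. Our parameter space is the
case $5=3+2$ of the decomposition of \cite[\S4]{Ti1}. Proposition
\ref{general} is a general position statement of the kind used in those two
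papers; see \cite[Theorem 4.1]{Ti1} for odd $n\ge7$.
\item[-] The description of obstructions in Lemma \ref{obstruction}, and the
plan of showing that an obstruction creates too many jumping planes, come from
\cite{KO}.
\item[-] Proposition \ref{planes} is a weak substitute for Coand\u a's theorem.
We prove it directly, by differentiating a section along a family of planes in
the spirit of \cite{Ba1} and \cite{Co}.
\end{itemize}

There are two main simplifications. First, irreducibility is reduced to
estimating the rank of an alternating form that depends on a quadric $\tau$ in
four variables. A small computation settles the singular quadrics. Since these
form a hypersurface, the smooth quadrics follow from the principal ideal
theorem. Second, the general position statement also controls obstructions. It
replaces the case analysis of \cite{KO} by one exact sequence on a plane, which
cannot exist. No special family of instantons has to be classified or
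deformed.

In \S1 we study a single 5-instanton. The rank estimate is proved in \S2, which
is independent of \S1. The two theorems are deduced in \S3.

\section*{Notations}

Let $V$ and $H$ be vector spaces of dimensions 4 and 5, and let
$\PP_3=\PP(V)$ be the space of 1-dimensional subspaces of $V$. We identify a
line $L$ or a plane $P$ of $\PP_3$ with the corresponding subspace of $V$, and
call $P$ a jumping plane if $h^0E_P\ne0$. The Grassmannian of lines is the
quadric $G\subset\PP_5$. We write $F^\circ$ for the annihilator of a subspace
$F$ in the dual space, and $F^\perp$ for its orthogonal under a symplectic
form.

We use the following classical facts.

\medskip\noindent
{\bf (A)} (\cite{BH}; see also \cite[\S2]{CTT}.) Let
$(W,\langle\,,\rangle)$ be a symplectic space of dimension 12, and let
$H\otimes V\to W$, $h\otimes v\mapsto hv$, be a linear surjection such that
\begin{itemize}
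\item[(M1)] $hv\neq0$ whenever $h\ne0$ and $v\neq0$;
\item[(M2)] $\langle hv,h'v\rangle=0$ for all $h,h',v$.
\end{itemize}
Then the cohomology of the self-dual monad
$$H\otimes\OO(-1)\longrightarrow W\otimes\OO\longrightarrow H^*\otimes\OO(1)$$
is a 5-instanton, whose fiber at $[v]$ is the symplectic plane
$(Hv)^\perp/Hv$. Every 5-instanton arises in this way.

\medskip\noindent
{\bf (B)} (Grauert--M\"ulich and Barth, \cite{Ba1}.) A stable rank 2 bundle on
$\PP_3$ with $c_1=0$ and $c_2>1$ is trivial on a general line, and has no
nonzero section on a general plane.

\medskip\noindent
{\bf (C)} (\cite{H}.) The scheme $I_n$ is not empty. If $h^2(\End E)=0$, it is
smooth of dimension $8n-3$ at $E$.

\section{Some properties of a 5-instanton}

\subsection{Restrictions to lines and planes}

Fix a 5-instanton $E$, given as in (A). Polarizing (M2) gives
\begin{equation}\label{symmetry}
\langle hv,h'v'\rangle=\langle h'v,hv'\rangle .
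\end{equation}
Let $K$ be the kernel of $H\otimes V\to W$. It has dimension 8, and by (M1) it
contains no tensor of rank 1. For a subspace $F\subset V$ put
$K_F=K\cap(H\otimes F)$.

We regard $w\in W$ as the linear form $h\otimes v\mapsto\langle w,hv\rangle$.
This identifies $W$ with $K^\circ\subset H^*\otimes V^*$. If $F$ is a line or a
plane, then $\OO_F(-1)$ has no cohomology, so the monad gives
\begin{equation}\label{sections}
\HH^0(E_F)=(HF)^\perp=W\cap(H^*\otimes F^\circ).
\end{equation}
A section $w$ vanishes at the point $[v]$ exactly when $w\in Hv$.

\begin{lemma}\label{restrictions}
Let $L$ and $L'$ be distinct lines in a plane $P$.
\begin{itemize}
\item[a)] One has $h^0E_P\le1$, and a nonzero section of $E_P$ vanishes on a
finite scheme of length $5$.
\item[b)] One has $\dim K_L=h^0E_L-2$ and $\dim K_P=h^0E_P+3$.
\item[c)] One has $\dim K_L+\dim K_{L'}\le\dim K_P\le4$.
\end{itemize}
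\end{lemma}

\begin{proof}
From $h^0E(-1)=h^1E(-2)=0$ we get $h^0E_P(-1)=0$. So a nonzero section of
$E_P$ has a finite zero scheme $Z$, of length $c_2=5$. The sequence
$0\to\OO_P\to E_P\to\mathcal{I}_Z\to0$ then gives a). By (\ref{sections}) we
have $h^0E_F=12-5\dim F+\dim K_F$, which is b). Finally $K_L\cap K_{L'}=0$ by
(M1), and c) follows.
\end{proof}

\subsection{A bound on the jumping planes}

For $F\subset V$, let $D_F\subset\PP(H^*)$ be the set of $[\alpha]$ such that
$\alpha\otimes\varphi$ vanishes on $K_F$ for some nonzero $\varphi\in F^*$. It
is closed, being the projection of a closed subset of
$\PP(H^*)\times\PP(F^*)$.

\begin{lemma}\label{line}
If $L$ is a line with $\dim K_L=4$, then $\dim D_L\le1$.
\end{lemma}

\begin{proof}
For a nonzero $\varphi\in L^*$, the contraction $1\otimes\varphi:K_L\to H$ is
injective by (M1). Its image is a hyperplane, and $\alpha$ has to be an
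equation of it. So $[\alpha]$ is determined by the point $[\varphi]$ of
$\PP(L^*)=\PP_1$.
\end{proof}

\begin{proposition}\label{planes}
One has $\dim D_V\le1$.
\end{proposition}

\begin{proof}
Let $X\subset\PP(W)$ be the closed set of rank 1 tensors
$w=\alpha\otimes\varphi$. Its projection to $\PP(H^*)$ is $D_V$. By
(\ref{sections}), such a $w$ is a section of $E$ on the plane $\varphi=0$; let
$Z_w$ be its zero scheme. By Lemma \ref{restrictions} a), the projection
$\pi:X\to\PP(V^*)$ is injective.

Assume that $\dim D_V\ge2$. Choose an irreducible closed surface $S\subset X$
whose image in $\PP(H^*)$ is a surface. Points of $S$ will be represented by
$w=\alpha\otimes\varphi$ and $w'=\alpha'\otimes\varphi'$.

\medskip
1) {\it There are points of $S$ with $\langle w,w'\rangle\ne0$.}

Suppose not. Take two distinct points of $S$, and let $L$ be the line
$\varphi=\varphi'=0$. If $L$ missed $Z_w$, then $E_L$ would be trivial. Its
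independent sections $w,w'$ would span every fiber, and
$\langle w,w'\rangle$ would be nonzero. Hence, for fixed $w$, every plane of
the family $\pi(S)$ meets the finite set $Z_w$. As $\pi(S)$ is an irreducible
surface, it is the set of all planes through one point $[z]$ of $Z_w$.

This point depends only on $S$, so it lies in every $Z_w$. Write $w=hz$ and
$w'=h'z$. Then (\ref{symmetry}) reads
$\alpha(h')\varphi=\alpha'(h)\varphi'$. Thus $\alpha(h')=0$ for distinct
points of $S$, and by continuity for all pairs. But the $\alpha$ span a space
of dimension at least 3, and so do the $h'$. This is impossible, as
$\dim H=5$.

\medskip
2) {\it Let $S^0\subset S$ be the dense open set where $S$ is smooth and
$\pi|_S$ is an immersion. At some point $w$ of the cone over $S^0$ there is a
tangent vector $w_1$ with $\langle w,w_1\rangle=1$.}

Consider the triples $([w],[w'],[v])$ with $[w]\neq[w']$ in $S$ and
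$\varphi(v)=\varphi'(v)=0$. They form a $\PP_1$-bundle over an open subset of
$S\times S$, hence an irreducible variety, and this variety dominates $\PP_3$.
So by 1), for general $v$, the curve $C\subset S$ defined by $\varphi(v)=0$
contains two points of $S^0$ with $\langle w,w'\rangle\ne0$. It is irreducible
by Bertini's theorem applied to $\pi(S)$.

The cone over $C$ lies in $(Hv)^\perp$, and the induced rational map from $C$
to the line $\PP((Hv)^\perp/Hv)$ separates these two points. Its derivative is
therefore nonzero at a general point $[w]$ of $C$. This means that $w$ and some
tangent vector $w_1$ map to a basis of the symplectic plane $(Hv)^\perp/Hv$,
which proves the claim.

\medskip
3) Complete $w,w_1$ to a basis $w,w_1,w_2$ of the tangent space to the cone
over $S$, with $\langle w,w_2\rangle=0$. These vectors lie in $W$. We can write
$$w_i=\alpha_i\otimes\varphi+\alpha\otimes\varphi_i\qquad(i=1,2),$$
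and $\varphi,\varphi_1,\varphi_2$ are independent because $[w]\in S^0$. For $x$
in the plane $P$ of equation $\varphi=0$, put
$$t(x)=\varphi_2(x)\,w_1-\varphi_1(x)\,w_2 .$$
Since $\langle w_i,hx\rangle=\alpha(h)\varphi_i(x)$, we have
$t(x)\in(Hx)^\perp$. So $t$ defines a section of $E_P(1)$, and
$\langle w,t\rangle=\varphi_2$. Hence $Z_w$ is a subscheme of the line $L$ of
equations $\varphi=\varphi_2=0$.

The section $w$ of $E_L$ thus vanishes on a divisor of degree 5. So
$h^0E_L\ge6$, and $\dim K_L=4$ by Lemma \ref{restrictions}. Every
$\alpha'\otimes\varphi'$ in $S$ vanishes on $K_L$, and the general one has
$\varphi'|_L\ne0$. The image of $S$ in $\PP(H^*)$ therefore lies in $D_L$,
which contradicts Lemma \ref{line}.
\end{proof}

\subsection{The general 3-dimensional subspace of $H$}

\begin{proposition}\label{general}
For a general $3$-dimensional subspace $U\subset H$, the map $U\otimes V\to W$
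is bijective. Equivalently, for a general $2$-dimensional subspace
$T\subset H^*$ one has $H^*\otimes V^*=W\oplus(T\otimes V^*)$.
\end{proposition}

\begin{proof}
For $T=U^\circ$ we have $(UV)^\perp=W\cap(T\otimes V^*)$, so the two conditions
are equivalent. They are open. Assume that they fail for every $T$.

By Proposition \ref{planes}, a general line $\PP(T)$ misses $D_V$. Then
$W\cap(T\otimes V^*)$ contains a tensor $w$ of rank exactly 2. This tensor
determines $T$, and by (\ref{sections}) it is a section of $E$ on some line
$L$. The subspaces $T$ depend on 6 parameters, so the pairs $(L,[w])$ with
$w\in\HH^0(E_L)$ form a set of dimension at least 6. Now
$\PP(\HH^0(E_L))$ has dimension $\dim K_L+1$. Hence, for some $j\le4$, the
closed set
$$G_j=\{L\in G\mid\dim K_L\ge j\}$$
has dimension at least $5-j$. We use Lemma \ref{restrictions} to exclude each
value of $j$.

\begin{itemize}
\item[-] The case $j\le1$ is impossible, since $\dim G=4$ and $G_1\neq G$ by
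(B).
\item[-] If $j=2$, then $G_2$ contains a hypersurface of $G$, which is an ample
divisor. So every plane $P$ contains two lines of $G_2$, and has
$\dim K_P\ge4$. Then every plane is a jumping plane, contrary to (B).
\item[-] If $j=3$, take $L\in G_3$. The lines meeting $L$ form a hyperplane
section of $G$, which contains infinitely many lines of $G_3$. This gives a
plane with $\dim K_P\ge6$, which is impossible.
\item[-] If $j=4$, take two lines $L\ne L'$ of $G_4$. They cannot be coplanar,
so $V=L\oplus L'$ and $K=K_L\oplus K_{L'}$. Hence
$$K\cap(U\otimes V)=\bigl(K_L\cap(U\otimes L)\bigr)\oplus
\bigl(K_{L'}\cap(U\otimes L')\bigr).$$
Each point of $\PP(K_L)=\PP_3$ is a tensor of rank 2, so it lies in
$U\otimes L$ for a 2-dimensional family of subspaces $U$. As $3+2<6$, the first
summand is zero for general $U$, and so is the second. Then $U\otimes V\to W$
is bijective, contrary to our assumption.\qedhere
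\end{itemize}
\end{proof}

\section{A family of alternating forms}

\subsection{The forms $b_\tau$}\label{forms}

In this section $U$ is any vector space of dimension 3. Let $\BB$ be the set of
symplectic forms $B$ on $U\otimes V$ for which every subspace $U\otimes x$,
$x\in V$, is isotropic. It is a nonempty open subset of
$\Sym^2U^*\otimes\bigwedge^2V^*$, so $\dim\BB=36$. For $\xi\in\bigwedge^2V$ we
write $B_\xi$ for the corresponding symmetric form on $U$, so that
$B_{x\wedge y}(u,u')=B(u\otimes x,u'\otimes y)$. Put
$$\Gamma_B=\{p\in\mathrm{Hom}(V,U\otimes V)\mid B(p(x),u\otimes x)=0
\text{ for all }u\in U,\ x\in V\}.$$
Sending $p$ to the trilinear form $B(p(x),u\otimes y)$ identifies $\Gamma_B$
with the space of alternating maps $V\times V\to U^*$. So the $\Gamma_B$ form a
trivial vector bundle $\Gamma$ of rank 18 over $\BB$.

Two elements $p,q$ of $\Gamma_B$ define a quadratic form
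$$b(p,q):x\longmapsto B(p(x),q(x))$$
on $V$. Pairing it with $\tau\in\Sym^2V$ gives an alternating form $b_\tau$ on
$\Gamma_B$. We denote the rank of $b_\tau$ by $\rho(B,\tau)$. If $\tau$ has
rank $k$, then $\tau=v_1^2+\dots+v_k^2$ with independent vectors $v_i$, and
\begin{equation}\label{btau}
b_\tau(p,q)=\sum_{i=1}^kB(p(v_i),q(v_i)).
\end{equation}
Let $F$ be the span of the $v_i$, and let $g$ be the symmetric bilinear form on
$F$ for which they are orthonormal.

\begin{lemma}\label{rank}
One has $\rho(B,\tau)=3k(3-k)+\rk\Omega$, where $\Omega$ is the alternating
form on $\Sigma=U\otimes\Sym^2F$ given by
$$\Omega(u\otimes x^2,u'\otimes y^2)=g(x,y)\,B_{x\wedge y}(u,u').$$
\end{lemma}

\begin{proof}
The right side of (\ref{btau}) defines a symplectic form on the space
$\mathrm{Hom}(F,U\otimes V)$, of dimension $12k$. Embed $\Sigma$ in this space
by sending $u\otimes x^2$ to the map $y\mapsto g(x,y)\,u\otimes x$. The product
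of any $p$ with $u\otimes x^2$ is then $B(p(x),u\otimes x)$.

It follows that the form restricts to $\Omega$ on $\Sigma$. It also follows
that $\Sigma^\perp$ is identified with the space of bilinear maps
$F\times V\to U^*$ which are alternating on $F\times F$. Such a map extends to
an alternating map on $V\times V$. So restriction to $F$ maps $\Gamma_B$ onto
$\Sigma^\perp$, and $\rho(B,\tau)$ is the rank of the form on $\Sigma^\perp$.
Since $\Sigma$ and $\Sigma^\perp$ have the same radical
$\Sigma\cap\Sigma^\perp$, we get
\[\rho(B,\tau)-\rk\Omega=\dim\Sigma^\perp-\dim\Sigma=12k-3k(k+1).\qedhere\]
\end{proof}

\subsection{A bound on the rank strata}

\begin{lemma}\label{singular}
If $1\le\rk\tau\le3$, then $\rho(B,\tau)\ge4$. For every $r$, the pairs
$(B,\tau)$ with $1\le\rk\tau\le3$ and $\rho(B,\tau)\le r$ form a set of
dimension at most $34+r$.
\end{lemma}

\begin{proof}
The $\tau$ of rank $k=1,2,3$ form sets of dimension $4,7,9$. The symmetric
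forms of rank at most $m=3,2,1,0$ on $U$ have codimension $0,1,3,6$. We fix
$\tau$ and let $B$ vary.

\medskip
a) If $k=1$, then $\Omega=0$ and $\rho=6$.

\medskip
b) If $k=2$, then $\Omega$ is the tensor product of $B_{v_1\wedge v_2}$ with a
nonzero alternating form on the 3-dimensional space $\Sym^2F$. So $\rho=6+2m$,
where $m=\rk B_{v_1\wedge v_2}$.

\medskip
c) If $k=3$, then $\rho=\rk\Omega$. Choose a basis $x_0,x_1,x_2$ of $F$ with
$g(x_0,x_2)=1$, $g(x_1,x_1)=-2$, and $g(x_i,x_j)=0$ for $i+j\ne2$. The vector
$x(s)=x_0+sx_1+s^2x_2$ satisfies $g(x(s),x(t))=(t-s)^2$ and
$x(s)\wedge x(t)=(t-s)\,\xi(s,t)$, where
$$\xi(s,t)=x_0\wedge x_1+(s+t)\,x_0\wedge x_2+st\,x_1\wedge x_2 .$$
Therefore
$$\Omega\bigl(u\otimes x(s)^2,u'\otimes x(t)^2\bigr)
=(t-s)^3B_{\xi(s,t)}(u,u').$$
For $c\in\C$, expand $x(s)^2=\sum_i(s-c)^ie_i$ and compare the coefficients of
$(s-c)^i(t-c)^j$. The pairing between $U\otimes e_i$ and $U\otimes e_j$ is zero
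for $i+j<3$, and equals $(-1)^i\binom3iB_{\xi(c,c)}$ for $i+j=3$. The blocks
with $0\le i,j\le3$ thus form an anti-triangular matrix, and
$$\rho\ge4\rk B_{\xi(c,c)}.$$

Let $m$ be the largest of the ranks of the forms $B_{\xi(c,c)}$ for $c=0,1,2$,
so that $\rho\ge4m$. The three bivectors $\xi(c,c)$ are a basis of
$\bigwedge^2F$, so these three forms are independent linear functions of $B$.
Hence $m=2$ occurs in codimension at least 3, and $m=1$ in codimension at least
9. The value $m=0$ does not occur, since $U\otimes F$ would be an isotropic
subspace of dimension 9 in a symplectic space of dimension 12.

\medskip
Adding the number of parameters for $\tau$ and for $B$, we obtain:
$$\begin{array}{l|c|cccc|ccc}
k&1&2&2&2&2&3&3&3\\
m&&3&2&1&0&3&2&1\\ \hline
\text{lower bound for }\rho&6&12&10&8&6&12&8&4\\
\text{upper bound for the dimension}&40&43&42&40&37&45&42&36
\end{array}$$
In each column, the last entry exceeds the one above it by at most 34.
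\end{proof}

\begin{proposition}\label{strata}
For every $r$, the pairs $(B,\tau)$ with $\tau\ne0$ and $\rho(B,\tau)\le r$
form a set of dimension at most $35+r$.
\end{proposition}

\begin{proof}
Suppose first that $r\ge2$. Let $Y$ be an irreducible component of the closed
subset $\{\rho\le r\}$ of $\BB\times\Sym^2V$. It is stable under rescaling of
$\tau$, so it contains a point $(B,0)$. It therefore meets the hypersurface
$\det\tau=0$, and the intersection has dimension at least $\dim Y-1$. By Lemma
\ref{singular}, this intersection has dimension at most
$\max(36,34+r)=34+r$. Hence $\dim Y\le35+r$.

Since $\rho$ is even, it remains to show that $b_\tau\neq0$ when $\tau\ne0$. By
Lemma \ref{singular} we may assume that $k=4$. Let $(\varphi_i)$ be the basis
dual to $(v_i)$. For $a\in U^*$, define $a_i\in U\otimes V$ by
$B(a_i,\cdot)=a\otimes\varphi_i$. For $a,a'\in U^*$ and distinct indices
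$i,j,l$, the maps
$$p(x)=\varphi_l(x)\,a_i-\varphi_i(x)\,a_l,\qquad
q(x)=\varphi_l(x)\,a'_j-\varphi_j(x)\,a'_l$$
belong to $\Gamma_B$, and (\ref{btau}) gives $b_\tau(p,q)=B(a_i,a'_j)$. If
$b_\tau$ were zero, $U\otimes V$ would be the orthogonal direct sum of the four
3-dimensional spaces $\{a_i\mid a\in U^*\}$. But an orthogonal summand of a
symplectic space has even dimension.
\end{proof}

\section{Applications to the moduli space}

\subsection{Irreducibility}

\begin{theorem}\label{irred}
The scheme $I_5$ is irreducible.
\end{theorem}

\begin{proof}
With the notations of \S\ref{forms}, let
$$M=\{(B,p,q)\mid B\in\BB,\ p,q\in\Gamma_B,\ b(p,q)=0\}.$$
Write $H=U\oplus\C h_4\oplus\C h_5$. A point of $M$ gives a symplectic space
$W=(U\otimes V,B)$ and a surjection $H\otimes V\to W$, defined by
$$uv=u\otimes v,\qquad h_4v=p(v),\qquad h_5v=q(v).$$
The equations of $\BB$, $\Gamma_B$ and $M$ together say exactly that (M2)
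holds. Condition (M1) defines an open subset $M^0\subset M$. It carries a
family of monads, hence a morphism $M^0\to I_5$. This morphism is surjective by
(A) and Proposition \ref{general}. As $I_5$ is not empty, it suffices to show
that $M$ is irreducible.

The set $M$ is defined by 10 equations in a smooth variety of dimension
$36+18+18=72$. So all its components have dimension at least 62.

Let $\Delta_c\subset\Gamma$ be the set of pairs $(B,p)$ for which the linear
map
$$b(p,\cdot):\Gamma_B\longrightarrow\Sym^2V^*$$
has rank $10-c$. The fiber of $M$ over such a pair is a vector space of
dimension $8+c$. To bound $\dim\Delta_c$, we count in two ways the triples
$(B,p,\tau)$ with $\tau\ne0$ and $b_\tau(p,\cdot)=0$. By Proposition
\ref{strata}, those with $\rho(B,\tau)=r$ form a set of dimension at most
$$(35+r)+(18-r)=53 .$$
On the other hand, for $c\ge1$ each point of $\Delta_c$ belongs to a
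$c$-dimensional family of triples. Hence $\dim\Delta_c+c\le53$, and the part of
$M$ over $\Delta_c$ has dimension at most 61.

The part of $M$ over $\Delta_0$ is therefore dense in $M$. It is a vector
bundle over an open subset of the irreducible variety $\Gamma$, so it is
irreducible.
\end{proof}

\subsection{Smoothness}

We return to the notations of \S1. An element $\sigma$ of
$\bigwedge^2H\otimes\Sym^2V$ is viewed as an alternating form on
$H^*\otimes V^*$ such that $\sigma(\alpha\otimes\varphi,\beta\otimes\psi)$ is
alternating in $\alpha,\beta$ and symmetric in $\varphi,\psi$. The next lemma
is from \cite{KO}; we recall the argument given in \cite[\S2]{CTT}.

\begin{lemma}\label{obstruction}
The dual of $\HH^2(\End E)$ is the space of
$\sigma\in\bigwedge^2H\otimes\Sym^2V$ whose radical contains $W$.
\end{lemma}

\begin{proof}
We have $\End E=\OO\oplus\Sym^2E$. The symmetric square of the monad is a
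complex in degrees $-2,\dots,2$, whose only cohomology is $\Sym^2E$ in degree
0. Its term of degree $i$ is a sum of copies of $\OO(i)$, so it has no higher
cohomology. The complex ends with
$W\otimes H^*\otimes\OO(1)\to\bigwedge^2H^*\otimes\OO(2)$. Hence
$\HH^2(\Sym^2E)$ is the cokernel of the map
$$W\otimes(H^*\otimes V^*)\longrightarrow
\textstyle\bigwedge^2H^*\otimes\Sym^2V^*$$
induced by $(\alpha\otimes\varphi)\otimes(\beta\otimes\psi)\mapsto
(\alpha\wedge\beta)\otimes\varphi\psi$. The lemma is the dual statement.
\end{proof}

\begin{theorem}\label{smooth}
Every $5$-instanton satisfies $h^2(\End E)=0$. The scheme $I_5$ is smooth of
dimension $37$.
\end{theorem}

\begin{proof}
By (C), it suffices to prove the vanishing. Assume that there is a nonzero
$\sigma$ as in Lemma \ref{obstruction}, and let $R\supset W$ be its radical.
For $\alpha\in H^*$ put
$N_\alpha=\{\varphi\in V^*\mid\alpha\otimes\varphi\in R\}$.

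For a general pair $(\alpha,\beta)$, Proposition \ref{general} gives
$$H^*\otimes V^*=W\oplus(\alpha\otimes V^*)\oplus(\beta\otimes V^*).$$
The last two summands are isotropic for $\sigma$. They are paired by the
symmetric form
$\tau(\varphi,\psi)=\sigma(\alpha\otimes\varphi,\beta\otimes\psi)$. If $k$ is
the rank of $\tau$, it follows that $\sigma$ has rank $2k$, so $k\ge1$, and
that $N_\alpha=\ker\tau=N_\beta$. Now fix $\alpha$, put $N=N_\alpha$, and let
$\beta$ vary in a dense open set. We obtain $H^*\otimes N\subset R$.

Let $F=N^\circ\subset V$, a subspace of dimension $k$. The space $R^\circ$ has
dimension $2k$, and it lies in $K\cap(H\otimes F)=K_F$. For $k=1,2,3,4$, the
dimension of $K_F$ is at most $0,4,4,8$, by (M1) and Lemma \ref{restrictions}.
So $R^\circ=K_F$, and either $F$ is a line with $\dim K_F=4$, or $F=V$. In both
cases $\dim D_F\le1$, by Lemma \ref{line} or Proposition \ref{planes}. We can
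therefore choose a plane $\Pi$ in $\PP(H^*)=\PP_4$ which misses $D_F$.

The form $\sigma$ makes $Q=(H^*\otimes V^*)/R=K_F^*$ a symplectic space of
dimension $2k$. For every $[\gamma]\in\Pi$, the map
$$F^*=V^*/N\longrightarrow Q,\qquad\varphi\longmapsto\gamma\otimes\varphi$$
is injective, because $[\gamma]\notin D_F$. Its image is isotropic of dimension
$k$, hence Lagrangian. This gives an exact sequence of vector bundles on $\Pi$:
$$0\longrightarrow F^*\otimes\OO_\Pi(-1)\longrightarrow Q\otimes\OO_\Pi
\longrightarrow F\otimes\OO_\Pi(1)\longrightarrow0 .$$
Since $\OO_\Pi(-1)$ has no cohomology, taking global sections gives $2k=3k$.
This contradicts $k\ge1$.
\end{proof}

\end{document}
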